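\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newcommand{\e}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I_N}
\newcommand{\cH}{\mathcal H_N}
\newcommand{\cV}{\mathcal V_N}
\newcommand{\tR}{\widetilde R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{Sharp Rates, Limit Laws and Efficiency\\ for Joint Estimation in the Potts Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

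\begin{document}
\maketitle

\begin{abstract}
We study joint estimation of the inverse temperature and the magnetic field of a $q$-color Potts model from one sample. Mukherjee, Mukherjee and Karmakar bounded the error of the pseudo-likelihood estimator by $1/(\sqrt N\,T_N)$, where $T_N$ is the empirical variance of the local fields. We improve this to $1/\sqrt{NT_N}$, prove existence whenever $NT_N\to\infty$, and determine the optimal rate for every ferromagnetic coupling matrix with bounded row sums. We then go beyond rates. Whenever consistent estimation is possible, the studentized estimator is asymptotically normal outside a set of parameters of vanishing measure. On approximately regular graphs whose degree diverges arbitrarily slowly, we find the exact minimax constant at all temperatures and fields off the Curie--Weiss transition set, and we attain it with an explicit estimator. Pseudo-likelihood attains this constant on regular expanders, but not on sparse Erd\H{o}s--R\'enyi graphs with a nonzero field.
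\end{abstract}

\section{Introduction}

The \emph{Potts model} is a random coloring of a network in which neighbors tend to agree. Fix $q\ge2$ and a known symmetric matrix $A=A_N=(a_{ij})$ with zero diagonal. The model is
\[
\p(X=x)\propto\exp\Big(\frac\beta2\sum_{i,j}a_{ij}1_{x_i=x_j}+\sum_iB_{x_i}\Big),\qquad x\in[q]^N,
\]
with inverse temperature $\beta>0$ and magnetic field $B=(B_1,\dots,B_{q-1},0)$. For a graph, $A$ is the adjacency matrix divided by the average degree. The problem is to estimate $(\beta,B)$ from a single sample $X$.

We use a vector form of the model. Let $\V=\{z\in\R^q:\sum_rz_r=0\}$. Let $\sigma_i$ and $b$ be the orthogonal projections onto $\V$ of the basis vector $e_{X_i}$ and of $B$. The map $B\mapsto b$ is a linear bijection, so we take $\theta=(\beta,b)\in\Theta:=(0,\infty)\times\V$ as the parameter. An $N\times N$ matrix acts on $\V^N$ by $(Ax)_i=\sum_ja_{ij}x_j$, and a linear map $D$ of $\V$ acts by $(Dx)_i=Dx_i$. These actions commute. The model becomes
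\[
\p_\theta(X)\propto\exp\ip{\theta}{\mathsf U(X)},\qquad \mathsf U(X)=\Big(\tfrac12\ip{\sigma}{A\sigma},\ \sum_i\sigma_i\Big).
\]
We write $|\cdot|$ for Euclidean and operator norms in fixed dimension, $\|\cdot\|$ for those in growing dimension, and $\|\cdot\|_F$ for the Frobenius norm.

\subsection{Literature Review}

The maximum pseudo-likelihood (MPL) estimator is due to \citet{Besag}. For the one-parameter Ising model ($q=2$), its rate was studied by \citet{Chatterjee} and \citet{BM}. \citet{GM} treated both Ising parameters. They conjectured that no $\sqrt N$-consistent joint estimator exists on regular graphs of diverging degree. \citet{CSW} treated spin glasses, and \citet{MSW} treated cubic interactions.

Our starting point is Theorem 1.1 of \citet{MMK}, which covers all $q$. It bounds the error by $O_\p(1/(\sqrt N\,T_N))$, provided that $\sqrt N\,T_N\to\infty$ and the estimator exists. Existence is proved there when $T_N^{-1}=O_\p(1)$. The same paper verifies this condition for bounded degree graphs and, when $B\neq0$, for irregular graphs. It also rules out consistent estimation on dense Erd\H{o}s--R\'enyi graphs.

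Sharper rates are known for binary spins. Building on \citet{DDDK}, \citet{DDDGK} bound the error of a constrained MPL estimator by a multiple of $\sqrt{\log N}/\|A\|_F$. They also give instance-dependent upper and lower bounds that match up to logarithms. Other lower bounds are in \citet{MR}.

Studentized limit theorems at the scale $\sqrt N$ were proved by \citet{CJ} for lattices and by \citet{Deb} for general networks, the latter under a non-degeneracy assumption on the variance. \citet{XM} found limits of experiments for one-parameter Ising models on dense regular graphs. The closest result on exact constants is that of \citet{MBCB}. It concerns the one-parameter, zero-field, subcritical Ising model on inhomogeneous random graphs with degrees of order at least $N^{1/3}$.

\subsection{Our contributions}

We first sharpen the theorem of \citet{MMK} (Theorem \ref{t1}) and identify the optimal rate (Theorem \ref{t2}). Our main results are the next two. Theorem \ref{t3} gives a studentized limit law in the whole range where consistent estimation is possible, with no assumption on the variance. Theorem \ref{t4} gives the exact minimax constant and an efficient estimator on approximately regular graphs. It requires no randomness or expansion of the graph, no rate of growth of the degree, and no high temperature condition.

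Several tools are borrowed. The exchangeable pair bounds follow \citet{Chatterjee}, and the studentization follows the approach of \citet{CJ} and \citet{Deb}. The Gaussian comparison in Lemma \ref{compare} adapts an argument of \citet{DM} for the Ising model. The main new estimate is Lemma \ref{fields}(b), which shows that sites with atypical local fields carry a negligible part of the information. Its proof is in the spirit of the lemma of \citet{Gehring}.

\subsection{Main Results}

The local fields are $m=A\sigma$, with average $\bar m$. Put $t_i=\beta m_i+b$ and $f(z)=(e^{z_r}/\sum_se^{z_s}-1/q)_{r\in[q]}$. Given the other spins, $X_i=r$ with probability $\pi_{i,r}\propto e^{t_{i,r}}$, and $\sigma_i$ has mean $f(t_i)$. We write
\[
\xi_i=\sigma_i-f(t_i),\qquad D_i=f'(t_i)
\]
for the residual and its conditional covariance, which is positive definite on $\V$. The log pseudo-likelihood is $\ell_N(\theta)=\ell_N(\theta;X)=\sum_i\log\pi_{i,X_i}$. The MPL estimator $\hat\theta=(\hat\beta,\hat b)$ \emph{exists} if $\ell_N$ has a unique maximizer on $\R\times\V$. Any statistic is set to zero where its formula is undefined. The statistic of \citet{MMK} is
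\[
T_N=\frac qNS_N,\qquad\text{where } S_N=\sum_i|m_i-\bar m|^2 .
\]
Throughout the paper we assume that
\begin{equation}\label{as1}
\sup_N\max_i\sum_j|a_{ij}|=:\gamma<\infty .
\end{equation}

A \emph{cycle} is a list of sites $i_1,\dots,i_k$, $k\ge2$, with distinct colors $r_1,\dots,r_k$. Its \emph{weight} is $\sum_l(m_{i_l,r_l}-m_{i_l,r_{l+1}})$, where $r_{k+1}=r_1$.

\begin{theorem}\label{t1}
Let $\theta\in\Theta$. The entries of $A$ may have either sign.
\begin{enumerate}
\item[(a)] The MPL estimator exists if and only if every color occurs in $X$, some cycle has positive weight, and some cycle has negative weight.
\item[(b)] If $NT_N\to\infty$ in probability, then $\hat\theta$ exists with probability tending to one, and
\[
|\hat\theta-\theta|=O_\p\big(1/\sqrt{NT_N}\big).
\]
\end{enumerate}
\end{theorem}

The sufficient condition for existence in \citet{MMK} uses cycles of length two. Part (b) improves their bound by a factor $\sqrt{T_N}$. The proof is given in Section \ref{s2}.

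\subsubsection{The optimal rate}

In the remaining theorems we also assume that
\begin{equation}\label{as2}
a_{ij}\ge0,\qquad \frac1N\sum_iR_i=1,\qquad\text{where }R_i=\sum_ja_{ij}.
\end{equation}
The normalization fixes the unit of $\beta$, and it is automatic for graphs. Set
\[
\tR_i=R_i-1,\qquad \rho_N^2=\|A\|_F^2+\|\tR\|^2,\qquad F_N(\beta)=\log\Big(q^{-N}\sum_{x\in[q]^N}e^{\beta\ip{\sigma}{A\sigma}/2}\Big).
\]
Note that $\rho_N\ge\|A\|\ge1$ and $F_N\ge0$. Define $\rho_N(\theta)=\rho_N$ if $b\neq0$, and $\rho_N(\theta)=\min\{\rho_N,\sqrt{1+F_N(\beta)}\}$ if $b=0$.

\begin{theorem}\label{t2}
Let $\theta\in\Theta$. If $q=2$, exclude the critical point $\theta=(2,0)$.
\begin{enumerate}
\item[(a)] We have $\rho_N(\theta)=O_\p(1+\sqrt{NT_N})$. Hence, if $\rho_N(\theta)\to\infty$, then $\hat\theta$ exists with probability tending to one and $|\hat\theta-\theta|=O_\p(1/\rho_N(\theta))$.
\item[(b)] No estimator of $\beta$ has error $o_\p(1/\rho_N(\theta))$ at all points of a neighborhood of $\theta$, even along a subsequence.
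\end{enumerate}
\end{theorem}

Thus consistent joint estimation on an open subset of $\{b\ne0\}$ is possible if and only if $\rho_N\to\infty$. A $d$-regular graph has $\rho_N^2=N/d$, so part (b) gives the statement conjectured by \citet{GM}, for every $q$ and on every open set. The proof is given in Appendix \ref{aA}.

\subsubsection{A limit law for general interactions}

Let $X^{i,r}$ be $X$ with its $i$th color replaced by $r$. Let $\Sigma_N(\theta)$ be the symmetric part of
\[
\frac12\sum_{i,r}\pi_{i,r}\,\big(\mathsf U(X)-\mathsf U(X^{i,r})\big)\big(\nabla\ell_N(\theta;X)-\nabla\ell_N(\theta;X^{i,r})\big)^\top,
\]
and put $\hat C=(\nabla^2\ell_N(\hat\theta))^{-1}\Sigma_N(\hat\theta)(\nabla^2\ell_N(\hat\theta))^{-1}$.

\begin{theorem}\label{t3}
Suppose that $\rho_N\to\infty$, and fix a nonzero $z\in\R\times\V$. Let $d_N(\theta)$ be the Kolmogorov distance between $N(0,1)$ and the law under $\p_\theta$ of
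\[
\ip{z}{\hat\theta-\theta}\big/\ip{z}{\hat Cz}^{1/2}.
\]
Then $\int_Kd_N(\theta)\,d\theta\to0$ for every compact $K\subset\Theta$. The same holds for $\ip{\hat\theta-\theta}{\hat C^{-1}(\hat\theta-\theta)}$, with $\chi^2_q$ in place of $N(0,1)$.
\end{theorem}

The theorem gives convergence in Lebesgue measure, and we do not claim it at every parameter. The proof is given in Appendix \ref{aB}.

\subsubsection{Exact constants for approximately regular interactions}

Put $\nu_i=\sum_ja_{ij}^2$, and suppose that
\begin{equation}\label{as3}
\alpha_N:=\max_i\,(\nu_i+\tR_i^2)\to0,\qquad\rho_N\to\infty.
\end{equation}
This holds for every graph whose degrees are uniformly $(1+o(1))d$, with $d\to\infty$ and $d=o(N)$.

Call $\theta$ \emph{stable} if the Curie--Weiss functional
\[
\Phi_\theta(p)=\frac\beta2|p|^2+\ip bp-\sum_rp_r\log p_r
\]
has a unique maximizer $p$ on the probability simplex, and its Hessian there is negative definite on $\V$. The set $\Theta^\circ$ of stable parameters is open and its complement is null (Lemma \ref{stable}). Other local maximizers are allowed. For $\theta\in\Theta^\circ$ put
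\[
u=p-q^{-1}\one,\qquad D=f'(\beta u+b),\qquad h_i=\tR_iu,\qquad\cR=(I-\beta AD)^{-1}.
\]
Under \eqref{as3} the inverse exists for large $N$. With traces taken on $\V^N$, define
\begin{align*}
\cV&=2\tr(A^2D^2)+\ip{h}{D\cR h},\\
\cH&=\tr(A^2D^2\cR)+\ip{h}{D\cR^2h},\\
\cI&=\tfrac12\tr(A^2D^2\cR^2)+\ip{h}{D\cR^3h}.
\end{align*}

Our estimator is a one-step correction of $\hat\theta$. Let $\hat D,\hat h,\hat\cR,\hat{\mathcal I}_N,\hat\xi$ be given by the formulas above with $(\hat\beta,\hat b,\bar m)$ in place of $(\beta,b,u)$. With $\hat w_i=m_i-\bar m$, set
\begin{equation}\label{onestep}
\hat v_i=\tfrac12\big(\hat\cR\hat w+\hat\cR^2\hat h\big)_i-\tfrac12(\hat\cR A)_{ii}\sigma_i,\qquad
\tilde\theta=(\tilde\beta,\tilde b)=\hat\theta+\frac{\ip{\hat v}{\hat\xi}}{\hat{\mathcal I}_N}\,(1,-\bar m).
\end{equation}
Here $(\hat\cR A)_{ii}$ is a diagonal block. The correction needs one matrix inversion and no partition function.

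\begin{theorem}\label{t4}
Assume \eqref{as3}, and let $K\subset\Theta^\circ$ be a closed ball of positive radius. If $K$ meets $\{b=0\}$, assume also that $\|\tR\|=O(\|A\|_F)$. Let $Z\sim N(0,1)$, and let $\theta_N\to\theta_0$ in $K$. In (a) and (b), $\cV,\cH,\cI$ are evaluated at $\theta_N$.
\begin{enumerate}
\item[(a)] Under $\p_{\theta_N}$, $\ \cH\cV^{-1/2}(\hat\theta-\theta_N)\Rightarrow Z\,(1,-u(\theta_0))$.
\item[(b)] Under $\p_{\theta_N}$, $\ \cI^{1/2}(\tilde\theta-\theta_N)\Rightarrow Z\,(1,-u(\theta_0))$, and $\hat{\mathcal I}_N/\cI\to1$ in probability.
\item[(c)] For every bounded, continuous, nondecreasing $\mathcal L:[0,\infty)\to[0,\infty)$,
\[
\lim_{N\to\infty}\ \inf_{\beta^\dagger}\ \sup_{\theta\in K}\ \e_\theta\,\mathcal L\big(\cI(\theta)^{1/2}|\beta^\dagger-\beta|\big)=\e\,\mathcal L(|Z|).
\]
The infimum is over all estimators, and $\tilde\beta$ attains the limit.
\end{enumerate}
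\end{theorem}

The efficiency of pseudo-likelihood is therefore $\cH^2/(\cV\cI)$. The proof is given in Appendix \ref{aC}.

\subsection{Future directions}

We have not determined the minimax constant on the Curie--Weiss transition set, or for matrices that violate \eqref{as3}. It would also be useful to describe the exceptional parameters in Theorem \ref{t3}. We expect non-Gaussian limits when a part of the graph is critical.

\subsection{Outline of the paper}

Section \ref{s2} proves Theorem \ref{t1}, and Section \ref{s3} computes efficiencies in examples. Appendices \ref{aA}--\ref{aC} prove the other theorems. The technical lemmas are in Appendices \ref{aD} and \ref{aE}, and their proofs do not use the theorems. Constants $c,C>0$ do not depend on $N$. We often write $\rho$ for $\rho_N$.

\section{Proof of Theorem \ref{t1}}\label{s2}

(a) We use the separation argument from logistic regression \citep{AA}. We have $\ell_N=-\sum_i\log\sum_s\exp(t_{i,s}-t_{i,X_i})$. Say that a nonzero $(\lambda,z)\in\R\times\V$ \emph{recedes} if
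\begin{equation}\label{recede}
z_s-z_{X_i}\le\lambda(m_{i,X_i}-m_{i,s})\qquad\text{for all }i,s.
\end{equation}
The function $\ell_N$ is nondecreasing in a receding direction, so it then has no unique maximizer. If no direction recedes, compactness of the unit sphere gives $\ell_N(\theta)\le-\eps|\theta|$ for some $\eps>0$. In that case $\ell_N$ is also strictly concave, because a null direction of its Hessian has $\lambda m_i+z=0$ for all $i$ and so recedes. Hence $\hat\theta$ exists exactly when no direction recedes.

If the color $s$ is missing, then $(0,q^{-1}\one-e_s)$ recedes. If all colors occur, then $\lambda=0$ in \eqref{recede} forces $z=0$, so we may take $\lambda=\pm1$. Now \eqref{recede} is a system of difference constraints on the colors. Such a system is solvable if and only if no directed cycle has a negative sum of right-hand sides: summing the constraints gives necessity, and shortest path distances give a solution. Taking $\lambda=1$ and $\lambda=-1$ proves (a).

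\medskip\noindent
(b) Lemma \ref{moments} gives $\|A\xi\|=O_\p(\|A\|_F)$ and $|\sum_i\xi_i|=O_\p(\sqrt N)$. It also gives
\begin{equation}\label{selfnorm}
\ip{G\sigma}{\xi}=O_\p(1+\|G\|_F+\|G\sigma\|)
\end{equation}
whenever $G$ has zero diagonal and bounded absolute row and column sums. Let $\Pi=I-N^{-1}\one\one^\top$, so that $S_N=\|\Pi m\|^2$. We first show that
\begin{equation}\label{frob}
\|A\|_F=O_\p(1+\sqrt{S_N}).
\end{equation}
The diagonal entries $g_i=\sum_ja_{ij}^2-N^{-1}(\sum_ja_{ij})^2$ of $A\Pi A$ are nonnegative, and their sum is at least $\|A\|_F^2-\gamma^2$. Let $G$ be $A\Pi A$ with its diagonal removed. Then $\|G\|_F\le\gamma\|A\|_F$ and $\|G\sigma\|\le\gamma(\sqrt{S_N}+\|A\|_F)$. Since $\ip{\sigma_i}{\xi_i}=1-\pi_{i,X_i}\ge c$,
\[
c(\|A\|_F^2-\gamma^2)\le\sum_ig_i\ip{\sigma_i}{\xi_i}=\ip{\Pi m}{A\xi}-\ip{G\sigma}{\xi}=O_\p\big((1+\|A\|_F)(1+\sqrt{S_N})\big).
\]
This proves \eqref{frob}, uniformly for $\theta$ in compact sets.

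The diagonal entries of $\Pi A$ are $O(1/N)$. Removing them and using \eqref{selfnorm} and \eqref{frob}, we get $\ip{\Pi m}{\xi}=O_\p(1+\sqrt{S_N})$. As $S_N\to\infty$ in probability,
\[
Y:=|\ip{\Pi m}{\xi}|/\sqrt{S_N}+\Big|\sum_i\xi_i\Big|/\sqrt N=O_\p(1).
\]
For $\zeta=(\zeta_0,\zeta_1)\in\R\times\V$, let $\theta_\zeta=\theta+\zeta_0(1,-\bar m)/\sqrt{S_N}+(0,\zeta_1)/\sqrt N$. Passing from $\theta$ to $\theta_\zeta$ adds $\zeta_0(m_i-\bar m)/\sqrt{S_N}+\zeta_1/\sqrt N$ to $t_i$. The squared norms of these increments sum to $|\zeta|^2$. For $|\zeta|\le\sqrt{S_N}$ each increment is bounded, since $S_N\le CN$. Taylor's formula then gives
\[
\ell_N(\theta_\zeta)-\ell_N(\theta)\le Y|\zeta|-c|\zeta|^2 .
\]
With probability tending to one, $\sqrt{S_N}>Y/c$. On this event $\ell_N$ is strictly concave and has its maximizer in $\{|\zeta|\le Y/c\}$. This proves (b). \qed

\section{Examples}\label{s3}

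Fix a stable parameter. Put $x=\tr_\V D^2$ and $y=\ip u{Du}$, so that $y>0$ exactly when $b\ne0$. Suppose that $\|A-N^{-1}\one\one^\top\|\to0$ and $\|A\|_F\to\infty$. Then $\tr|A|^3=o(\|A\|_F^2)$ and $\|A\tR\|=o(1)\|\tR\|$, so $\cR$ may be replaced by $I$ in $\cV,\cH,\cI$. This covers the first two examples.

\emph{Regular expanders.} For such a $d$-regular graph with $1\ll d\ll N$, both $\hat\beta$ and $\tilde\beta$ have asymptotic variance $2d/(Nx)$. Pseudo-likelihood is efficient. Here $T_N$ has order $1/d$ in probability, so the bound of \citet{MMK} is $d/\sqrt N$ and requires $d\ll\sqrt N$.

\emph{Erd\H{o}s--R\'enyi graphs.} Let the mean degree $d$ satisfy $\log N\ll d\ll N$, and condition on the graph. Then $\|A\|_F^2\sim\|\tR\|^2\sim N/d$ in probability. The asymptotic variances of $\hat\beta$ and $\tilde\beta$ are
\[
\frac dN\cdot\frac{2x+y}{(x+y)^2}\qquad\text{and}\qquad\frac dN\cdot\frac2{x+2y}.
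\]
Since $(2x+y)(x+2y)=2(x+y)^2+xy$, pseudo-likelihood is efficient only when $b=0$.

\emph{Disjoint cliques.} For $k$ cliques of size $n$, with $k,n\to\infty$, the efficiency tends to
\[
\frac{\big(\tr_\V D^2(I-\beta D)^{-1}\big)^2}{\tr_\V D^2\cdot\tr_\V D^2(I-\beta D)^{-2}}.
\]
This equals one exactly when $D$ is a multiple of the identity, that is, when $q=2$ or $b=0$. The loss here arises only with three or more colors.

\appendix

\section{Proof of Theorem \ref{t2}}\label{aA}

(a) Put $Y=1+\sqrt{S_N}+\|A\|_F+\|A\xi\|$. By \eqref{frob}, $Y=O_\p(1+\sqrt{S_N})$. Let $\bar u=f(\beta\bar m+b)$. We have $m_i=(A\xi)_i+\sum_ja_{ij}f(t_j)$ and $|f(t_j)-\bar u|\le C|m_j-\bar m|$. Therefore
\[
N|\bar m-\bar u|^2+\|\tR\|^2|\bar u|^2=\sum_i|\bar m-R_i\bar u|^2\le CY^2 .
\]
Since $\|\tR\|\le C\sqrt N$, it follows that
\begin{equation}\label{rows}
\sqrt N\,|\bar m-\bar u|+\|\tR\|\,(|\bar u|+|\bar m|)\le CY.
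\end{equation}
If $b\ne0$, then $|f(\beta z+b)|+|z|$ is bounded away from zero on $\V$. Hence $\rho\le CY$, uniformly on compact subsets of $\{b\neq0\}$.

Now let $b=0$. The form of the density gives $\p(\frac\beta2\ip\sigma m\le F_N(\beta)-x)\le e^{-x}$. Also $\ip\sigma m\le\ip m\xi+C\|m\|^2$ and $\|m\|^2=S_N+N|\bar m|^2$. By \eqref{selfnorm},
\begin{equation}\label{free}
1+F_N(\beta)=O_\p(Y^2+N|\bar m|^2).
\end{equation}
Suppose that $\beta\ne q$. Since $f'(0)=I/q$, there is $\eps>0$ with $|z-f(\beta z)|\ge\eps|z|$ for $|z|\le\eps$. By \eqref{rows}, $N|\bar m|^2\le CY^2$ when $|\bar m|\le\eps$, and $\rho\le CY$ otherwise. With \eqref{free}, this gives $\rho_N(\theta)=O_\p(Y)$.

Finally, suppose that $\beta=q\ge3$. The Gibbs variational principle, applied to the product measure with marginal $q^{-1}\one+z$, gives $F_N(q)/N\ge\frac{q^2}6\sum_rz_r^3-C|z|^4$ for small $z\in\V$. Hence $F_N(q)\ge cN$. Multiplying \eqref{free} by $\|\tR\|^2/N$ and using \eqref{rows} gives $\|\tR\|=O_\p(Y)$.

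\medskip\noindent
(b) The following notation is used in all the appendices. For a stable $\theta$, put
\[
y_i=\sigma_i-u,\qquad w_i=m_i-u=(Ay+h)_i,\qquad Q=\tfrac12\ip y{Ay}+\ip hy .
\]
By Lemma \ref{stable}, $(\beta,u)$ are coordinates on $\Theta^\circ$, with $b=f^{-1}(u)-\beta u$. Thus $t_i=f^{-1}(u)+\beta w_i$. On a line where $u$ is constant,
\begin{equation}\label{line}
\p_\theta=e^{\beta Q-\psi(\beta)}\,p^{\otimes N},
\end{equation}
where $\psi$ is the log normalizing constant. Since $w_i$ does not depend on $X_i$,
\begin{equation}\label{psiprime}
\psi'(\beta)=\e Q=\tfrac12\e\ip y{w+h}=\tfrac12\e\sum_i\ip{f(t_i)-u}{w_i+h_i}.
\end{equation}
Now $|f(t_i)-u|\le C|w_i|$, so Lemma \ref{fields}(a) gives $|\psi'|\le C\rho^2$. For segments of such lines in a compact subset of $\Theta^\circ$, we obtain
\begin{equation}\label{intvar}
\int_{\beta_1}^{\beta_2}\Var_\theta(Q)\,d\beta=\int_{\beta_1}^{\beta_2}\psi''(\beta)\,d\beta\le C\rho^2 .
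\end{equation}

Every open subset of $\Theta$ contains such a segment. Suppose that $\beta^\dagger$ has error $o_\p(1/\rho)$ at all its points, and index them by $\beta$. Fix $0<\eps<\beta_2-\beta_1$. Put $\delta=\eps/\rho$ and $g_N(\beta)=\p_\beta(|\beta^\dagger-\beta|\ge\delta/2)$, so that $g_N\to0$ pointwise. For every event $E$ we have $|\frac d{d\beta}\p_\beta(E)|\le\sqrt{\psi''(\beta)}$. Hence
\[
1-g_N(\beta)-g_N(\beta+\delta)\le\int_\beta^{\beta+\delta}\sqrt{\psi''}.
\]
Integrate over $[\beta_1,\beta_2-\delta]$ and use \eqref{intvar}. This gives $\beta_2-\beta_1-\eps-o(1)\le C\eps$, which is false for small $\eps$. The argument applies along any subsequence.

It remains to treat a subsequence on which $\theta=(\beta_0,0)$ and $\rho_N(\theta)^2=1+F_N(\beta_0)$. Use a segment of the line $b=0$ with $\beta_2<\beta_0$, and take $\psi=F_N$. This function is convex, and $\psi(0)=\psi'(0)=0$. Thus $\int_{\beta_1}^{\beta_2}\psi''\le F_N(\beta_0)/(\beta_0-\beta_2)$, and the same argument applies with $\rho_N(\theta)$ in place of $\rho$. \qed

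\section{Proof of Theorem \ref{t3}}\label{aB}

\emph{Step 1: local expansion.} Let $\theta=\theta_N$ stay in a compact subset of $\Theta^\circ$. For $\zeta=(\zeta_0,\zeta_1)\in\R\times\V$, put
\[
M\zeta=\zeta_0(1,-u)/\rho+(0,\zeta_1)/\sqrt N,\qquad L_i\zeta=\zeta_0w_i/\rho+\zeta_1/\sqrt N .
\]
Replacing $\theta$ by $\theta+M\zeta$ adds $L_i\zeta$ to $t_i$. The score and the negative Hessian at $\zeta=0$ are
\[
\mathbf W=\sum_iL_i^\top\xi_i,\qquad\mathbf H=\sum_iL_i^\top D_iL_i .
\]
These are the statistics of Lemma \ref{stein} for $q$ weights. The first weight is $w$, which has size $\rho$ by Lemma \ref{fields}(a). The others are constant in $i$, run through an orthonormal basis of $\V$, and have size $\sqrt N$.

We have $\max_i|L_i|\to0$ and $\sum_i|L_i|^2=O_\p(1)$. So, uniformly for bounded $\zeta$,
\[
\ell_N(\theta+M\zeta)-\ell_N(\theta)=\ip\zeta{\mathbf W}-\tfrac12\ip\zeta{\mathbf H\zeta}+o_\p(1).
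\]
If $\mathbf H^{-1}=O_\p(1)$, concavity shows that $\hat\theta$ exists with probability tending to one, and that
\begin{equation}\label{expand}
\hat\theta=\theta+M\hat\zeta,\qquad\hat\zeta=\mathbf H^{-1}\mathbf W+o_\p(1).
\end{equation}

\emph{Step 2: studentization.} Suppose now that $\theta_N$ also stays away from $\{b=0\}$. Write $\bar w=\bar m-u$. Then
\[
\ip\zeta{\mathbf H\zeta}\ge c\big(\zeta_0^2S_N/\rho^2+|\zeta_1+\zeta_0\sqrt N\bar w/\rho|^2\big).
\]
By Appendix \ref{aA}, $\rho^2/S_N=O_\p(1)$. Also $\sqrt N|\bar w|\le\|w\|=O_\p(\rho)$. Hence $\mathbf H^{-1}=O_\p(1)$, and \eqref{expand} holds.

Let $\mathbf U=M^\top(\mathsf U-\e\mathsf U)$. It is the centered version of $(Q/\rho,\sum_i\sigma_i/\sqrt N)$. In the notation of Appendix \ref{aD}, $\Delta_i\mathbf U=L_i^\top\delta_i$. Therefore $M^\top\Sigma_N(\theta)M$ is the symmetric part of the matrix $\boldsymbol\tau$ in Lemma \ref{stein}.

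We check that evaluating $\mathbf H$ and $\boldsymbol\tau$ at $\hat\theta$, with the weights held fixed, changes them by $o_\p(1)$. The quantities $\beta,t_i,D_i,\pi_{i,r}$ change by $o_\p(1)$ uniformly in $i$, and $\xi$ changes by $O_\p(1)$ in norm. This settles $\mathbf H$. In \eqref{diff}, each $\Delta_if(t_j)$ changes by $o_\p(1)a_{ij}$, and $G^\top\xi$ changes by $O_\p(1)$ in norm. For a weight of size $\kappa$, the vector $\chi$ thus changes by $o_\p(\kappa)$ in norm. This settles $\boldsymbol\tau$.

Suppose that $\e|\mathbf U|^2$ is bounded along $\theta_N$. By Lemma \ref{stein} and \eqref{expand}, every weak limit point of $(\hat\zeta,M^{-1}\hat CM^{-\top})$ is a pair $(\zeta,C_\infty)$ with the following properties: $C_\infty$ is almost surely positive definite, and $\zeta\sim N(0,C_\infty)$ given $C_\infty$. Passing to a further subsequence on which $M^\top z/|M^\top z|$ converges, we get $d_N(\theta_N)\to0$. The $\chi^2_q$ limit follows in the same way.

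\emph{Step 3: integration over the parameter.} Since $d_N\le1$ and $\Theta^\circ\cap\{b\ne0\}$ has full measure, we may assume that $K$ is a compact subset of this open set. Cover $K$ by finitely many boxes in the coordinates $(\beta,u)$. Then \eqref{intvar} gives $\int_K\Var_\theta(Q)\,d\theta\le C\rho^2$.

For a unit vector $e\in\V$, the variance of $\ip e{\sum_i\sigma_i}$ is the derivative of its mean in the direction $(0,e)$. Its integral along any line in that direction is therefore at most $2N$. Hence $\int_K\e_\theta|\mathbf U|^2d\theta\le C$.

For fixed $x>0$, the set $\{\theta\in K:\e_\theta|\mathbf U|^2>x\}$ has measure at most $C/x$. By Step 2, the supremum of $d_N$ over the rest of $K$ tends to zero. Letting $x\to\infty$ completes the proof. \qed

\section{Proof of Theorem \ref{t4}}\label{aC}

All estimates are uniform on $K$, and we use the terms of Appendix \ref{aD}. By Lemma \ref{stable}, $\beta|D|\le1-\eps$. For large $N$ we have $\max_iR_i\le1+\eps/2$, so the Neumann series shows that $\cR$ is summable. Also $I/2\preceq\cR\preceq CI$, and $u=0$ only if $b=0$. Hence $\cV$, $\cH$ and $\cI$ all have order $\rho^2$. Note that $\rho^2\le N\alpha_N=o(N)$.

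For random vectors in $\V^N$, write $x\approx x'$ if $\e\|x-x'\|^2=o(\rho^2)$. For scalars, write $x\simeq x'$ if $\e|x-x'|=o(\rho^2)$. Let $P,P'$ denote polynomials in $A,D,\cR$ with bounded degrees and coefficients. They are symmetric and summable, and they commute.

\medskip
\emph{Step 1: laws of large numbers.} We have $f(t_i)-u=\beta Dw_i+O(|w_i|^2)$. By Lemma \ref{fields}(b), $y\approx\xi+\beta Dw$. Substituting in $w=Ay+h$ gives
\begin{equation}\label{linear}
w^\circ:=w-\cR h\approx\cR A\xi .
\end{equation}
We claim that, for deterministic $g$ with $\|g\|=O(\rho)$,
\begin{equation}\label{lln}
\ip g{w^\circ}\simeq0,\qquad\ip{PA\xi}{w^\circ}\simeq\tr(PA^2D),\qquad\ip{Pw^\circ}{w^\circ}\simeq\tr(P\cR A^2D).
\end{equation}
The first relation follows from \eqref{linear} and Lemma \ref{moments}(a). The third follows from the second and \eqref{linear}.

For the second, let $E_i=(APA)_{ii}$, so that $|E_i|\le C\nu_i$. The weight $((PAw^\circ)_i-E_iy_i)_i$ has size $\rho$. Parts (b) and (c) of Lemma \ref{moments} give
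\[
\ip\xi{PAw^\circ}\simeq\sum_i\ip{\xi_i}{E_iy_i}\simeq\sum_i\tr_\V(E_iD_i).
\]
Replacing $D_i$ by $D$ costs at most $C\sum_i\nu_i|w_i|\le C\sqrt{\alpha_N}\,\rho\|w\|$. This proves \eqref{lln}.

\medskip
\emph{Step 2: a family of estimating functions.} Consider the weight
\[
v_i=(Pw^\circ+P'h)_i-(PA)_{ii}\sigma_i .
\]
It has size $\rho$, and its linear part $G$ is $PA$ with the diagonal blocks removed. Since $a_{ii}=0$ and $\cR=I+\beta AD\cR$, we have $|(PA)_{ii}|\le C\nu_i$. Hence $v\approx Pw^\circ+P'h$ and $G^\top\xi\approx PA\xi$.

Summable operators are bounded on $\ell^4$, so Lemma \ref{fields}(b) and \eqref{as3} give $\e\sum_i|v_i|^2|w_i|^2=o(\rho^2)$. In particular $(D_iv_i)_i\approx Dv$. We prove that
\begin{align}
\sum_i\ip{v_i}{D_iw_i}&\simeq\tr(PA^2D^2\cR)+\ip h{P'D\cR h},\label{sens}\\
\ip v\chi&\simeq2\tr(P^2A^2D^2)+\ip h{P'^2D\cR^{-1}h},\label{vari}\\
\Big|\sum_iv_i\Big|+\Big|\sum_iD_iv_i\Big|&=o_\p(\rho\sqrt N).\label{orth}
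\end{align}
Relation \eqref{sens} follows by expanding $\ip{Pw^\circ+P'h}{D(w^\circ+\cR h)}$ and using \eqref{lln}.

For \eqref{vari}, insert $\Delta_if(t_j)=\beta a_{ij}D\delta_i+O(a_{ij}|w_j|+a_{ij}^2)$ into \eqref{diff}. This gives $\Delta_iW_v=\ip{\delta_i}{z_i}+O(e_i)$, where
\[
z=\cR^{-1}v+G^\top\xi,\qquad e_i=\sum_ja_{ij}\big(|G_{ji}|+|v_j||w_j|+a_{ij}|v_j|\big).
\]
We have $\|e\|^2\le C(\alpha_N\|G\|_F^2+\sum_j|v_j|^2|w_j|^2+\alpha_N\|v\|^2)$, which has mean $o(\rho^2)$. Thus $\ip v\chi\simeq\sum_i\ip{v_i}{\Gamma_iz_i}$.

Changing $X_i$ changes $z_i$ by at most $C\sum_ja_{ij}|G_{ji}|$. So $\e_i[\Gamma_iz_i]=D_iz_i+O(e_i)$, and Lemma \ref{moments}(c) gives
\[
\ip v\chi\simeq\ip{Dv}z\simeq\ip v{D\cR^{-1}v}+\ip{Dv}{PA\xi}.
\]
By \eqref{lln} and Lemma \ref{moments}(a), each of the two terms contributes $\tr(P^2A^2D^2)$. The first also contributes $\ip h{P'^2D\cR^{-1}h}$. This proves \eqref{vari}.

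For \eqref{orth}, let $g\in\V^N$ be constant in $i$, with $\|g\|=\rho$. Then $\ip g{Pw^\circ}\simeq0$ by \eqref{lln}. Since $A\one=\one+\tR$ and $\|\tR\|=o(\sqrt N)$, each of $A$, $D$ and $\cR$ maps $g$ to within $o(\rho)$ of a constant vector. So does $P'$. As $\sum_ih_i=0$, we get $\ip g{P'h}=o(\rho^2)$. This proves \eqref{orth}.

\medskip
\emph{Step 3: proof of (a).} Take $P=I$ and $P'=\cR$, so that $v=w$. The right sides of \eqref{sens} and \eqref{vari} are then $\cH$ and $\cV$. By \eqref{orth}, the matrix $\mathbf H$ of Appendix \ref{aB} equals $\operatorname{diag}(\cH/\rho^2,D)+o_\p(1)$. Hence \eqref{expand} holds, and
\[
\hat\beta-\beta=W_w/\cH+o_\p(1/\rho),\qquad\hat b-b=-(\hat\beta-\beta)u+O_\p(N^{-1/2}).
\]
Lemma \ref{stein}(a) and \eqref{vari} give $W_w/\sqrt{\cV}\Rightarrow Z$. Since $\rho^2=o(N)$, this proves (a).

\medskip
\emph{Step 4: proof of (b).} Take $P=\cR/2$ and $P'=\cR^2$, and call the resulting weight $v^*$. It is given by the formula for $\hat v$ in \eqref{onestep} with the hats removed. The right sides of \eqref{sens} and \eqref{vari} both equal $\cI$, so $W_{v^*}/\sqrt{\cI}\Rightarrow Z$.

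Put $J=\beta D$ and $\hat J=\hat\beta\hat D$. By \eqref{orth}, $\bar w=\bar m-u=o_\p(\rho/\sqrt N)$. With (a), this gives $\hat J-J=o_\p(1)$, $\|\hat v-v^*\|=o_\p(\rho)$ and $\hat{\mathcal I}_N/\cI\to1$ in probability. Next, $\|\hat\xi-\xi\|=O_\p(1)$, and $\hat\xi-\xi$ differs from $-(D_iL_i\hat\zeta)_i$ by $o_\p(1)$ in norm. By \eqref{sens} and \eqref{orth},
\begin{equation}\label{drift}
\ip{\hat v}{\hat\xi-\xi}=-\cI(\hat\beta-\beta)+o_\p(\rho).
\end{equation}

To control $\ip{\hat v}\xi$, we expand $\hat\cR$ in its Neumann series. With probability tending to one, $|\hat J|\le1-\eps/2$, and then
\[
2\ip{\hat v}\xi=\sum_{k\ge0}\Big(\tr_\V(\hat J^k\mathsf M_k)-\ip{\hat J^k\bar w}{\mathsf a_k}+(k+1)\ip{\hat J^k\bar m}{\mathsf b_k}\Big),
\]
where
\[
\mathsf M_k=\sum_i\big((A^kw)_i-(A^{k+1})_{ii}\sigma_i\big)\xi_i^\top,\qquad\mathsf a_k=\sum_i(A^k\one)_i\xi_i,\qquad\mathsf b_k=\sum_i(A^k\tR)_i\xi_i .
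\]
The same series with $(J,0,u)$ in place of $(\hat J,\bar w,\bar m)$ equals $2W_{v^*}$.

After division by $(1+\eps/2)^k$, Lemma \ref{moments} applies to the entries of $\mathsf M_k,\mathsf a_k,\mathsf b_k$ with constants free of $k$. Their $L^2$ norms are therefore at most $C(1+\eps/2)^k$ times $\rho$, $\sqrt N$ and $\rho$, respectively. Also $|\hat J^k-J^k|\le k(1-\eps/2)^{k-1}|\hat J-J|$. Summing over $k$ gives $\ip{\hat v}\xi=W_{v^*}+o_\p(\rho)$. With \eqref{drift} and Step 3,
\[
\tilde\theta-\theta=\frac{W_{v^*}}{\cI}\,(1,-u)+o_\p(1/\rho),
\]
which proves (b).

\medskip
\emph{Step 5: proof of (c).} The upper bound follows from (b) and the compactness of $K$. For the lower bound, fix a segment in $K$ on which $u$ is constant, indexed by $\beta\in[\beta_1,\beta_2]$, and recall \eqref{line}. On this segment $D$ and $h$ are constant.

We have $\e W_{v^*}=0$ and $\Delta_iQ=\ip{w_i}{\delta_i}$. By \eqref{ibp}, \eqref{sens} and \eqref{vari},
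\[
\e[W_{v^*}Q]=\e\sum_i\ip{v_i^*}{D_iw_i}=\cI+o(\rho^2),\qquad\e W_{v^*}^2=\e\ip{v^*}\chi=\cI+o(\rho^2).
\]
The Cauchy--Schwarz inequality gives $\psi''\ge\cI-o(\rho^2)$, uniformly on the segment.

On the other hand, \eqref{psiprime}, Lemma \ref{fields}(b) and \eqref{lln} give
\[
\psi'(\beta)=\tfrac\beta2\,\e\ip{Dw}{w+h}+o(\rho^2)=\tfrac\beta2\big(\cH+\ip h{D\cR h}\big)+o(\rho^2).
\]
The derivatives of $\beta\cR$ and $\beta\cR^2$ in $\beta$ are $\cR^2$ and $2\cR^3-\cR^2$. So the main term on the right has derivative exactly $\cI$, and $\int_{\beta_1}^{\beta_2}(\psi''-\cI)=o(\rho^2)$. Together with the pointwise lower bound, this shows that
\[
\int_{\beta_1}^{\beta_2}\epsilon_N(\beta)\,d\beta\to0,\qquad\text{where }\epsilon_N=|\psi''-\cI|/\rho^2 .
\]

Extend $\epsilon_N$ by zero. By Fubini's theorem, there are $\beta_N$ in the middle third of the segment with $\int\epsilon_N(\beta_N+x/\rho)e^{-|x|}dx\to0$. Put $s_N=\cI(\beta_N)^{1/2}$. Since $\cI/\rho^2$ is uniformly Lipschitz in $\beta$, Taylor's formula gives
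\[
\psi(\beta_N+x/s_N)-\psi(\beta_N)-x\psi'(\beta_N)/s_N\to x^2/2\qquad(x\in\R).
\]
The left side is the log moment generating function of $Z_N=(Q-\e Q)/s_N$ under $\p_{\beta_N}$. Hence $Z_N\Rightarrow Z$, and
\[
\log\frac{d\p_{\beta_N+x/s_N}}{d\p_{\beta_N}}=xZ_N-\frac{x^2}2+o(1).
\]
For any sequence of experiments with these two properties, the H\'ajek--Le Cam theorem \citep[Theorem 3.11.5]{VW} states that all statistics $Y_N$ satisfy
\[
\sup_{F\subset\R\text{ finite}}\ \liminf_N\ \max_{x\in F}\ \e_{\beta_N+x/s_N}\mathcal L(|Y_N-x|)\ge\e\mathcal L(|Z|).
\]
Take $Y_N=s_N(\beta^\dagger-\beta_N)$. We have $\cI(\beta_N+x/s_N)/s_N^2\to1$, and $\sup_y|\mathcal L(\lambda y)-\mathcal L(y)|\to0$ as $\lambda\to1$. The lower bound in (c) follows. \qed

\section{Tools for conditionally centered sums}\label{aD}

This appendix uses only \eqref{as1}. The parameter may vary with $N$ in a compact set.

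Let $\e_i$ be the conditional expectation given $(X_j)_{j\ne i}$. Let $X^i$ be $X$ with its $i$th spin resampled from this conditional law. Put
\[
\Delta_iF=F(X)-F(X^i),\qquad\delta_i=\Delta_i\sigma_i,\qquad\Gamma_i=\tfrac12\e[\delta_i\delta_i^\top\mid X]=\tfrac12(\xi_i\xi_i^\top+D_i).
\]
Then $\e_i\Gamma_i=D_i$. Since $(X,X^i)$ is exchangeable,
\begin{equation}\label{ibp}
\e[(F-\e_iF)F']=\tfrac12\e[\Delta_iF\,\Delta_iF']
\end{equation}
for all functions $F,F'$ of $X$.

An operator $G=(G_{ij})$ on $\V^N$ is \emph{summable} if $\max_i\sum_j(|G_{ij}|+|G_{ji}|)\le C$. Such an operator is bounded on every $\ell^p$. A \emph{weight} is a vector $v=G\sigma+g$, where $G$ and $g$ are deterministic, $G$ is summable, $G_{ii}=0$, and $\max_i|g_i|\le C$. It has \emph{size} $\kappa$ if $\e\|v\|^2+\|G\|_F^2\le C\kappa^2$. For a weight $v$, put
\[
W_v=\ip v\xi,\qquad\chi_i=\tfrac12\e[\delta_i\,\Delta_iW_v\mid X].
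\]
The discrete product rule gives
\begin{equation}\label{diff}
\Delta_iW_v=\ip{\delta_i}{v_i+(G^\top\xi)_i}-\sum_j\ip{v_j-G_{ji}\delta_i}{\Delta_if(t_j)},
\end{equation}
where $\Delta_if(t_j)=f(t_j)-f(t_j-\beta a_{ij}\delta_i)$.

An array $(F_i)_{i\le N}$ of functions of $X$ is \emph{tame} if $|F_i|\le C$ and changing $X_k$ changes $F_i$ by at most $c_{ik}$, where $(c_{ik})$ is deterministic with bounded row and column sums. Tameness is preserved by entrywise products, smooth functions, summable operators and the map $F_i\mapsto\e_iF_i$. So weights are tame, as are $\xi$, $(D_i)$ and $(\Gamma_i)$.

The array $\chi$ is also tame. To see this, put $\mu_{ij}=1_{i=j}+|a_{ij}|+|G_{ij}|+|G_{ji}|$. The right side of \eqref{diff} is bounded. For fixed $\delta_i$, changing $X_k$ with $k\ne i$ changes it by at most $C(\mu^2)_{ik}$, because $\Delta_if(t_j)$ changes by at most $C|a_{ij}a_{jk}|$. The law of $\delta_i$ changes by at most $C|a_{ik}|$ in total variation.

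\begin{lem}\label{moments}
\begin{enumerate}
\item[(a)] For deterministic $g\in\V^N$, $\e\ip g\xi^2\le C\|g\|^2$. This also holds conditionally on the spins in any set where $g$ vanishes. Hence $\e\|G\xi\|^2\le C\|G\|_F^2$ for every deterministic $G$.
\item[(b)] Every weight satisfies $\e[W_v^2/(1+\|G\|_F^2+\|v\|^2)]\le C$. If it has size $\kappa$, then
\[
\e W_v^2+\e\|\chi\|^2+\sum_i\e(\Delta_iW_v)^2\le C\kappa^2 .
\]
\item[(c)] A tame scalar array satisfies $\e\big(\sum_i(F_i-\e_iF_i)\big)^2\le C\sum_i\e|F_i|$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $|\Delta_i\ip g\xi|\le C(|g_i|+\sum_j|a_{ij}||g_j|)$. By \eqref{ibp},
\[
\e\ip g\xi^2=\tfrac12\sum_i\e[\ip{g_i}{\delta_i}\Delta_i\ip g\xi]\le C\|g\|^2 .
\]
Only sites with $g_i\ne0$ are resampled, so the conditional version has the same proof.

(b) By \eqref{diff}, $|\Delta_iW_v|\le C\omega_i$, where
\[
\omega_i=|v_i|+|(G^\top\xi)_i|+\sum_j|a_{ij}|(|v_j|+|G_{ji}|),\qquad\|\omega\|\le C(\|v\|+\|G^\top\xi\|+\|G\|_F).
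\]
Also $\e W_v^2=\e\ip v\chi$ by \eqref{ibp}. With (a), this proves the second claim.

For the first claim, put $L=1+\|G\|_F^2+\|v\|^2$. Then $|\Delta_iL|\le C\omega_i'$, where $\omega_i'=|(G^\top v)_i|+\sum_j|G_{ji}|^2$. We have $\|\omega'\|\le C\sqrt L$. Since $\omega_i'\le C$ and $L\ge1$, we also have $L(X^i)\ge cL(X)$. By \eqref{ibp},
\[
\e\frac{W_v^2}L=\frac12\sum_i\e\Big[\ip{v_i}{\delta_i}\,\Delta_i\frac{W_v}L\Big]\le C\,\e\Big[\frac{\|v\|\|\omega\|}L+\frac{|W_v|\|v\|\|\omega'\|}{L^2}\Big]\le C+C\Big(\e\frac{W_v^2}L\Big)^{1/2}.
\]
The last step uses $\e\|G^\top\xi\|\le C\|G\|_F$. The claim follows.

(c) The sum $\Psi=\sum_i(F_i-\e_iF_i)$ satisfies $|\Delta_k\Psi|\le C$ by tameness. By \eqref{ibp}, $\e\Psi^2=\frac12\sum_i\e[\Delta_iF_i\,\Delta_i\Psi]\le C\sum_i\e|F_i|$.
\end{proof}

\begin{lem}\label{stein}
Let $v^1,\dots,v^n$ be weights of sizes $\kappa_1,\dots,\kappa_n\to\infty$, with $n$ fixed. Put
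\[
\mathbf W_k=\frac{W_{v^k}}{\kappa_k},\qquad\boldsymbol\tau_{kl}=\frac{\ip{v^k}{\chi^l}}{\kappa_k\kappa_l},\qquad\mathbf H_{kl}=\frac{\sum_i\ip{v_i^k}{D_iv_i^l}}{\kappa_k\kappa_l}.
\]
Then $(\mathbf W,\boldsymbol\tau,\mathbf H)$ is tight. Let $(W,\tau,H)$ be a weak limit point, and let $\Sigma=(\tau+\tau^\top)/2$.
\begin{enumerate}
\item[(a)] Given $(\tau,H)$, the law of $W$ is $N(0,\Sigma)$.
\item[(b)] Suppose that $H$ is almost surely positive definite, and that some tight sequence of statistics $\mathbf U$ satisfies $\Delta_i\mathbf U_k=\ip{v_i^k}{\delta_i}/\kappa_k$. Then $\Sigma$ is almost surely positive definite.
\end{enumerate}
\end{lem}

\begin{proof}
Define $\mathbf H'$ like $\mathbf H$, with $\Gamma_i$ in place of $D_i$, so that $\mathbf H'\succeq\mathbf H/2$. Put $\mathbf F=(\boldsymbol\tau,\mathbf H,\mathbf H')$. By Lemma \ref{moments}, $\mathbf W$ is bounded in $L^2$ and $\mathbf F$ is bounded in $L^1$. Pass to a subsequence on which $(\mathbf W,\mathbf F)\Rightarrow(W,F)$, where $F=(\tau,H,H')$. In case (b), let also $\mathbf U\Rightarrow U$ jointly.

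For tame arrays $x,x'$ we have $|\Delta_j\ip x{x'}|\le\sum_ic_{ij}(|x_i(X^j)|+|x_i'(X)|)$. Since $X^j$ has the law of $X$, Minkowski's inequality gives
\[
\sum_j\e|\Delta_j\ip x{x'}|^2\le C\,\e(\|x\|^2+\|x'\|^2).
\]
Applying this to each entry of $\mathbf F$, we get $\sum_j\e|\Delta_j\mathbf F|^2\le C/\min_k\kappa_k^2\to0$.

Let $\mathbf Y$ be $\mathbf W$ or $\mathbf U$. Then $|\Delta_i\mathbf Y|\le C/\min_k\kappa_k$ and $\sum_i\e|\Delta_i\mathbf Y|^2\le C$. Let $\phi$ be bounded with two bounded derivatives, and let $\varphi$ be Lipschitz with compact support. By \eqref{ibp} and Taylor's formula,
\[
\e[\mathbf W_k\,\phi(\mathbf Y)\varphi(\mathbf F)]=\frac1{2\kappa_k}\sum_i\e\big[\ip{v_i^k}{\delta_i}\ip{\nabla\phi(\mathbf Y)}{\Delta_i\mathbf Y}\varphi(\mathbf F)\big]+o(1).
\]
Indeed, the error is at most $C\kappa_k^{-1}\sum_i\e[|v_i^k|(|\Delta_i\mathbf Y|^2+|\Delta_i\mathbf F|)]$, which tends to zero by the Cauchy--Schwarz inequality. Condition on $X$ and pass to the limit, using the compact support of $\varphi$. We obtain
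\[
\e[W\phi(W)\mid F]=\tau\,\e[\nabla\phi(W)\mid F],\qquad\e[W\phi(U)\mid F]=H'\,\e[\nabla\phi(U)\mid F].
\]
For the functions $\phi$ used below, continuity allows one null set to serve for all $z$ and $s$.

Take $\phi(x)=e^{\mathrm is\ip zx}$ in the first identity. The conditional characteristic function $\Psi(s)$ of $\ip zW$ then solves $\Psi'(s)=-s\ip z{\Sigma z}\Psi(s)$. This proves (a).

Take $\phi(x)=\arctan\ip zx$ in the second identity. For $z\ne0$,
\[
\e[\ip zW\arctan\ip zU\mid F]=\ip z{H'z}\,\e[(1+\ip zU^2)^{-1}\mid F]>0 .
\]
So $\ip zW$ does not vanish almost surely given $F$. By (a), $\ip z{\Sigma z}>0$, which proves (b).
\end{proof}

\section{Local fields at stable parameters}\label{aE}

\begin{lem}\label{stable}
The set $\Theta^\circ$ is open and its complement is null. The map $\theta\mapsto(\beta,u)$ is a diffeomorphism from $\Theta^\circ$ onto an open set, with inverse $b=f^{-1}(u)-\beta u$. For compact $K\subset\Theta^\circ$ there is $\eps\in(0,1)$ such that
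\begin{equation}\label{subg}
\log\e_p\,e^{\ip z{\sigma_1-u}}\le\frac{1-\eps}{2\beta}|z|^2\qquad(\theta\in K,\ z\in\V),
\end{equation}
where $X_1$ has law $p$ under $\e_p$. In particular, $\beta|D|\le1-\eps$.
\end{lem}

\begin{proof}
Every maximizer $p$ is interior and satisfies $b=f^{-1}(u)-\beta u$. The derivative of the right side in $u$ is minus the Hessian of $\Phi_\theta$ on $\V$. The implicit function theorem and the compactness of the simplex give openness and the diffeomorphism.

Fix $\beta$. The convex function $b\mapsto\max\Phi_\theta$ is differentiable almost everywhere, and at such $b$ the maximizer is unique. By Sard's theorem, almost every $b$ is a regular value of $u\mapsto f^{-1}(u)-\beta u$. So almost every $b$ gives a stable parameter.

The equation for $u$ gives
\[
\Phi_\theta(p)-\Phi_\theta(p')=\mathrm{KL}(p'\|p)-\tfrac\beta2|p'-p|^2 .
\]
Uniformly on $K$, the left side is at least $c|p'-p|^2$. This follows from the Hessian condition near $p$, and from uniqueness away from $p$. Hence $\mathrm{KL}(p'\|p)\ge\frac\beta{2(1-\eps)}|p'-p|^2$ for some $\eps\in(0,1)$. The left side of \eqref{subg} equals $\sup_{p'}\{\ip z{p'-p}-\mathrm{KL}(p'\|p)\}$, so \eqref{subg} follows.
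\end{proof}

In the next two lemmas, $K$ and $\eps$ are as above and $\theta\in K$.

\begin{lem}\label{compare}
Let $J$ be a symmetric $n\times n$ matrix with zero diagonal and $\|J\|\le1+\eps/2$, and let $g\in\V^n$. Under the law proportional to $\exp(\frac\beta2\ip y{Jy}+\beta\ip gy)\,p^{\otimes n}$,
\[
\e\|Jy+g\|^2\le C(\|J\|_F^2+\|g\|^2).
\]
\end{lem}

\begin{proof}
Let $\Psi(J)$ be the log normalizing constant. Jensen's inequality gives $\Psi(J)\ge0$. The exponent is affine in each $y_i$. By \eqref{subg}, replacing the $y_i$ one at a time by independent $N(0,\frac{1-\eps}\beta I)$ vectors can only increase $\Psi$. So, whenever $\|J\|\le1+\eps$,
\[
\Psi(J)\le-\frac{q-1}2\log\det(I-(1-\eps)J)+\frac{\beta(1-\eps)}2\ip g{(I-(1-\eps)J)^{-1}g}\le C(\|J\|_F^2+\|g\|^2).
\]
The last step uses $\tr J=0$ and $(1-\eps)\|J\|\le1-\eps^2$.

Let $J'$ be $J^2$ with its diagonal removed. Then $\|J+\eps J'/8\|\le1+\eps$ and $\|J'\|_F\le2\|J\|_F$. By Jensen's inequality,
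\[
\frac{\beta\eps}{16}\,\e\ip y{J'y}\le\Psi(J+\eps J'/8)-\Psi(J)\le C(\|J\|_F^2+\|g\|^2).
\]
Since $\|Jy\|^2\le\ip y{J'y}+C\|J\|_F^2$, the lemma follows.
\end{proof}

\begin{lem}\label{fields}
Assume \eqref{as1} and \eqref{as2}.
\begin{enumerate}
\item[(a)] We have $\e\|w\|^2\le C\rho^2$.
\item[(b)] If $\alpha_N\to0$, then $\e\sum_i|w_i|^4\le C\rho^2/\log(1/\alpha_N)$ for large $N$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $E=\{i:R_i\le1+\eps/2\}$, so that $|E^c|\le C\rho^2$. Condition on the spins in $E^c$. By \eqref{line}, Lemma \ref{compare} applies with $J=A_{EE}$ and $g=h_E+A_{EE^c}y_{E^c}$. Here $\|g\|^2\le C\rho^2$ and $Jy_E+g=w_E$. Finally, $\|w_{E^c}\|^2\le C|E^c|$.

(b) Write $\alpha=\alpha_N$, and take $N$ so large that $\max_iR_i\le1+\eps/2$. We locate the atypical sites by revealing a small random set of spins, and then apply Lemma \ref{compare} to those sites alone.

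Let $\mathcal T$ contain each site with probability $\eta\le1/2$, independently of the other sites and of $X$. Until $\eta$ is fixed, only constants written $C_\eta$ depend on it. Put
\[
z_i=\eta^{-1}\sum_{j\in\mathcal T}a_{ij}y_j,\qquad e_i=z_i-w_i=\sum_j(\eta^{-1}1_{j\in\mathcal T}-1)a_{ij}y_j-h_i .
\]
Given $X$, the last sum has independent centered terms. Hence $\e|e_i|^4\le C_\eta(\nu_i+\tR_i^2)^2$. With (a), this gives
\begin{equation}\label{sample}
\e\sum_i|e_i|^4\le C_\eta\alpha\rho^2,\qquad\e\|z\|^2\le C_\eta\rho^2 .
\end{equation}

For $x\ge\sqrt\alpha$, let $\mathcal B=\{i\notin\mathcal T:|z_i|>x\}$ and $\mathcal G=\{i\notin\mathcal T:|z_i|\le x\}$. Put
\[
n(x)=\sum_i\p(|z_i|>x),\qquad\mathcal M(x)=\sum_i\e\big[|z_i|^21_{|z_i|>x}\big].
\]
Since $a_{ii}=0$, the variable $z_i$ is independent of $1_{i\in\mathcal T}$. Thus $\e\sum_{i\in\mathcal B}|z_i|^2=(1-\eta)\mathcal M(x)$. Also $\e|\mathcal B|\le n(x)$.

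The sets $\mathcal B$ and $\mathcal G$ are determined by $(\mathcal T,X_{\mathcal T})$. Condition on this pair and on $X_{\mathcal G}$. Lemma \ref{compare} applies with $J=A_{\mathcal B\mathcal B}$, for which $\|J\|_F^2\le\alpha|\mathcal B|$, and with
\[
g_i=h_i+\eta z_i+\sum_{j\in\mathcal G}a_{ij}\xi_j+\sum_{j\in\mathcal G}a_{ij}(f(t_j)-u),\qquad i\in\mathcal B .
\]
The first term has squared norm at most $\alpha$. By Lemma \ref{moments}(a), the third has second moment at most $C\alpha$ given $(\mathcal T,X_{\mathcal T})$. For the fourth, each $j\in\mathcal G$ satisfies
\[
|f(t_j)-u|\le C|w_j|\le C(2x+|e_j|^2/x).
\]
Using $\alpha\le x^2$ and \eqref{sample}, we obtain
\[
\e\sum_{i\in\mathcal B}|w_i|^2\le C\eta^2\mathcal M(x)+Cx^2n(x)+C_\eta\alpha\rho^2/x^2 .
\]
Since $|z_i|^2\le2|w_i|^2+x^2+|e_i|^4/x^2$, a bound of the same form holds for $(1-\eta)\mathcal M(x)$. Fix $\eta$ so small that $C\eta^2\le1/4$ in that bound. Then
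\[
\mathcal M(x)\le Cx^2n(x)+C\alpha\rho^2/x^2\qquad(x\ge\sqrt\alpha).
\]

Integrate against $dx/x$ over $[\alpha^{1/2},\alpha^{1/4}]$. The function $\mathcal M$ is nonincreasing, and $\int_0^\infty xn(x)\,dx=\frac12\e\|z\|^2\le C\rho^2$. Therefore $\mathcal M(\alpha^{1/4})\log(1/\alpha)\le C\rho^2$. As $|z_i|\le C$,
\[
\e\sum_i|z_i|^4\le\sqrt\alpha\,\e\|z\|^2+C\mathcal M(\alpha^{1/4})\le C\rho^2/\log(1/\alpha).
\]
Since $w=z-e$, part (b) follows from \eqref{sample}.
\end{proof}

\end{document}
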